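# Nonlinear stability of viscous roll waves without integrability assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rodrigues and Zumbrun proved that diffusively spectrally stable roll waves of the viscous St. Venant equations are stable, in the space-modulated sense, from $L^1\cap H^K$ to $H^K$ for $K\ge4$. Under the same spectral hypotheses we prove asymptotic stability from $H^s$ to $H^s$ for every integer $s\ge1$. The perturbation may carry infinite mass, and its phase shift may be unbounded. We also prove decay in $L^\infty$ at the rate $t^{-1/4}$, which is optimal among bounds linear in the size of the data.

## 1. Introduction

### 1.1 Setting

In Lagrangian coordinates, and in a frame moving with speed $c$, the St. Venant equations for $U=(\tau,u)$ are
$$
\tau_t=(c\tau+u)_x,\qquad u_t=\big(cu-p(\tau)+g(\tau)u_x\big)_x+h(\tau,u), \tag{1.1}
$$
with $p=\tau^{-2}/(2F^2)$, $g=\nu\tau^{-2}$ and $h=1-\tau u^2$. We use only that $p,g,h$ are smooth for $\tau>0$, with $p'<0$ and $g>0$.

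A *roll wave* is a smooth, nonconstant, $\Xi$-periodic stationary solution $\bar U=(\bar\tau,\bar u)$ with $\bar\tau>0$. Let $L$ be the linearization of (1.1) about $\bar U$. Its Bloch symbols $L_\xi=e^{-i\xi x}Le^{i\xi x}$ act on $\Xi$-periodic functions. As in [RZ], the wave is *diffusively spectrally stable* if the following hold.

- **(D1)** $\sigma(L)\subset\{\operatorname{Re}\lambda<0\}\cup\{0\}$.
- **(D2)** For some $\theta>0$, $\sigma(L_\xi)\subset\{\operatorname{Re}\lambda\le-\theta\xi^2\}$ for all $|\xi|\le\pi/\Xi$.
- **(D3)** The eigenvalue $0$ of $L_0$ has algebraic multiplicity $2$.
- **(H)** The two spectral curves through $0$ have distinct derivatives at $\xi=0$.

See [BJNRZ] for the analytical and numerical study of these conditions. Proximity to the wave is measured by the space-modulated distance of [JNRZ],
$$
\delta_X(U,\bar U)=\inf_\Psi\big(\|U\circ\Psi-\bar U\|_X+\|\Psi'-1\|_X\big),
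$$
where $\Psi$ ranges over the $C^1$ diffeomorphisms of $\mathbb R$.

### 1.2 Previous results

Johnson, Zumbrun and Noble [JZN] proved nonlinear stability for integrable perturbations, under a condition on the slope of the profile. Johnson, Noble, Rodrigues and Zumbrun [JNRZ] allowed initial phase shifts with integrable derivative. Rodrigues and Zumbrun removed the slope condition. To my knowledge, their theorem is the best available for (1.1).

**Theorem** ([RZ, Theorem 4.3]). *Assume (D1)–(D3) and (H), and let $K\ge4$. If $\delta_{L^1\cap H^K}(U_0,\bar U)$ is small, then the solution is global, $\delta_{H^K}(U(t),\bar U)\le C\,\delta_{L^1\cap H^K}(U_0,\bar U)$, and $\delta_{H^K}(U(t),\bar U)\to0$.*

Localization assumptions have since been weakened for other equations.

- For waves with a single critical spectral curve, de Rijk [dR] and Alexopoulos and de Rijk [AdR] treat bounded perturbations, and Alexopoulos [A] treats sums of co-periodic and $L^2$ perturbations. The modulation equation is then scalar. Roll waves have a second critical curve, due to conservation of mass. This is named in [AdR, §6.2] as an obstruction to treating the St. Venant equations.
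- Hilder, de Rijk and Schneider [HdRS] study Ginzburg–Landau models, including one with a conservation law. Gauge symmetry reduces their waves to constant states.
- Rodrigues and Wheeler [RW] treat critically nonlocalized perturbations for parabolic systems with conservation laws in two space dimensions.
- Bukieda and de Rijk [BdR] prove modulational stability of KdV cnoidal waves in $H^2$, using a conserved energy.

None of these results applies to (1.1).

### 1.3 New results

By an *$H^s$ solution* on $[0,T]$ with datum $U_0$ we mean a solution of (1.1) with $U(0)=U_0$, $U-U_0\in C([0,T];H^s)$, $U_t\in L^2(0,T;H^{s-1})$ and $\inf\tau>0$.

**Theorem 1.** *Assume (D1)–(D3) and (H), and let $s\ge1$ be an integer. There are $\varepsilon,C>0$ with the following property. Suppose that, for some $\psi_0\in C^1(\mathbb R)$,*
$$
E_0:=\|U_0\circ(\mathrm{Id}-\psi_0)-\bar U\|_{H^s}+\|\psi_0'\|_{H^s}\le\varepsilon .
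$$
*Then (1.1) has a unique global $H^s$ solution $U$ with datum $U_0$. Moreover there is a phase $\psi(x,t)$ such that $V(x,t)=U(x-\psi(x,t),t)-\bar U(x)$ satisfies:*

*(a) $\|(V,\psi_x,\psi_t)(t)\|_{H^s}\le CE_0$ for all $t\ge0$;*

*(b) $\|(V,\psi_x,\psi_t)(t)\|_{L^q}\le CE_0(1+t)^{-\frac12(\frac12-\frac1q)}$ for all $t\ge0$ and $2\le q\le\infty$;*

*(c) $\|(V,\psi_x,\psi_t)(t)\|_{H^s}\to0$ as $t\to\infty$.*

*In particular, if $\delta_0:=\delta_{H^s}(U_0,\bar U)<\varepsilon$, then*
$$
\delta_{H^s}(U(t),\bar U)\le C\delta_0,\qquad \delta_{H^s}(U(t),\bar U)\to0,\qquad \delta_{L^\infty}(U(t),\bar U)\le C\delta_0(1+t)^{-1/4}.
$$

**Theorem 2** (sharpness). *Under the same hypotheses there is $c_0>0$ such that, for every sufficiently large $T$, there are data with $\delta_0>0$ arbitrarily small and*
$$
\delta_{H^s}(U(T),\bar U)\ge c_0\delta_0,\qquad \delta_{L^\infty}(U(T),\bar U)\ge c_0\delta_0T^{-1/4}.
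$$

Theorem 1 contains the theorem of [RZ] stated above and improves it in three ways.

1. **There is no $L^1$ hypothesis.** One may take $U_0-\bar U$ to be a small multiple of $((1+x^2)^{-1/3},0)$, which has infinite mass. One may also take $\psi_0$ to be a small multiple of $(1+x^2)^{1/5}$, so that $U_0$ approaches no translate of $\bar U$ at infinity.
2. **Data and solution are measured by the same distance.** This is stability in the sense of Lyapunov, and it is new even for compactly supported perturbations.
3. **The required regularity drops from $H^4$ to $H^1$.**

For small integrable data, [JNRZ, RZ] give faster decay rates, which Theorem 1 does not replace. Perturbations that are merely bounded are not treated here.

### 1.4 Method

The critical modes $w$ obey a viscous conservation law with quadratic flux. For $L^2$ data the linear theory gives only $\|w\|_{L^\infty}\lesssim t^{-1/4}$. The Duhamel bound $\int_0^t(t-t')^{-1/2}\|w\|_{L^\infty}\|w\|_{L^2}\,dt'$ then grows like $t^{1/4}$, so the iteration of [JZN, JNRZ, RZ] does not close.

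Instead we reduce (1.1) exactly to a $2\times2$ system for $w$, coupled to a damped remainder. We construct a family of approximate entropies for this system, indexed by an arbitrary function $\eta$. Three choices of $\eta$ give (a), (b) and (c).

Several ingredients are borrowed:

- the phase modulation and the treatment of the Jordan block of $L_0$ follow [DSSS, JZN, JNRZ];
- the Bloch mode filters go back to [S];
- the damping estimate is a variant of that in [RZ], written with Kanel's effective velocity [K];
- the entropies are modelled on Lax's entropies for $2\times2$ systems [La];
- the level-set iteration is De Giorgi's [DG].

**Notation.** We write $\|\cdot\|$ for the $L^2$ norm, $\|\cdot\|_\infty$ for the sup norm, and $Y=H^s\times H^{s+1}$. A bar denotes evaluation at $\bar U$, and a star denotes complex conjugation. Constants in $\lesssim$ and $O(\cdot)$, and the constants $C,\theta>0$, may change from line to line. They depend only on the equation, the wave and the number of derivatives involved.

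## 2. Linear theory

We have $\bar u'=-c\bar\tau'$. Also $c\ne0$, since otherwise $\bar\tau$ would be a nonconstant periodic solution of a scalar autonomous first-order ODE. With $\alpha=-p'(\bar\tau)+g'(\bar\tau)\bar u'$,
$$
L(\tau,u)=\big(c\tau_x+u_x,\ cu_x+(\bar gu_x+\alpha\tau)_x+\bar h_\tau\tau+\bar h_uu\big),
$$
and
$$
c\,\bar g_x+\alpha=-p'(\bar\tau)>0. \tag{2.1}
$$

We consider $L$ on $L^2\times L^2$ with domain $H^1\times H^2$. Integration by parts gives $\operatorname{Re}(Lf,f)\le C\|f\|^2$. For large real $\lambda$ the operator $\lambda-L$ is invertible: eliminate $\tau$ and apply the Lax–Milgram lemma to $u$, using that $(\lambda-c\partial_x)^{-1}\partial_x$ is uniformly bounded on $L^2$. Hence $L$ generates a $C_0$ semigroup. The same argument shows that the $L_\xi$, which form an analytic family, have compact resolvent.

### 2.1 The critical modes

Let $\langle f_1,f_2\rangle=\Xi^{-1}\int_0^\Xi f_1\cdot f_2$, a bilinear pairing, and let $e=(1,0)$. Let $I=[-\xi_0,\xi_0]$, where $\xi_0<\pi/(2\Xi)$ is small. Call a function $\varphi(\xi,x)$ a *symbol* if it is smooth on $I\times\mathbb R$, is $\Xi$-periodic in $x$, and satisfies $\varphi(-\xi)=\varphi(\xi)^*$.

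For $\xi\in I$, let $\Pi_\xi$ be the rank-two Riesz projector of $L_\xi$ associated with a small fixed circle around $0$.

The functional $\langle e,\cdot\rangle$ vanishes on the range of $L_0$, hence on $\ker\Pi_0$. It also vanishes on $\bar U'\in\ker L_0$. We can therefore choose a real $\varphi^0\in\operatorname{Ran}\Pi_0$ with $\langle e,\varphi^0\rangle=1$, and then $\bar U',\varphi^0$ is a basis of $\operatorname{Ran}\Pi_0$. Put
$$
\varphi_1=\Pi_\xi\bar U',\qquad \varphi_2=\Pi_\xi\varphi^0,
$$
and define $\ell_1,\ell_2$ by $\Pi_\xi=\sum_j\varphi_j\langle\ell_j,\cdot\rangle$. These four functions are symbols; smoothness in $x$ follows from $c\neq0$ and $\bar g>0$. By construction,
$$
\langle\ell_1(\xi),\bar U'\rangle=1,\qquad\langle\ell_2(\xi),\bar U'\rangle=0,\qquad \ell_2(0)=e. \tag{2.2}
$$
Hence $\varphi_3=(\varphi_1-\bar U')/(i\xi)$ and $\ell_3=(\ell_2-e)/(i\xi)$ are symbols too, and $\Pi_\xi\varphi_3=0$.

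Let $M_{jl}(\xi)=\langle\ell_j,L_\xi\varphi_l\rangle$. Then $M_{11}(0)=M_{22}(0)=0$. The function $L_\xi\bar U'$ is $O(\xi)$, and its first component is $(\partial_x+i\xi)(c\bar\tau'+\bar u')=0$. Thus
$$
M_{21}=\langle\ell_2-e,L_\xi\bar U'\rangle=O(\xi^2).
$$
It follows that the matrix
$$
\mathcal A(\xi)=\begin{pmatrix}M_{11}/(i\xi)&M_{12}\\ M_{21}/(i\xi)^2&M_{22}/(i\xi)\end{pmatrix}
$$
is analytic. It satisfies $i\xi\mathcal A=\operatorname{diag}(i\xi,1)\,M\,\operatorname{diag}(i\xi,1)^{-1}$.

Let $\lambda_1,\lambda_2$ be the critical eigenvalues of $L_\xi$. The eigenvalues of $\mathcal A(0)$ are $c_j=\lambda_j'(0)/i$. They are distinct by (H) and real by (D2). So there is an analytic invertible matrix $P(\xi)$, whose entries are symbols, such that
$$
i\xi\,\mathcal A=P\operatorname{diag}(\lambda_1,\lambda_2)P^{-1},\qquad \lambda_j(\xi)=ic_j\xi-d_j\xi^2+O(\xi^3).
$$
Here $d_j$ is real because $\lambda_j(-\xi)=\lambda_j(\xi)^*$, and $d_j>0$ by (D2). We fix $\xi_0$ so small that
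$$
|\lambda_j(\xi)-ic_j\xi+d_j\xi^2|\le\tfrac12d_j\xi^2\qquad(\xi\in I). \tag{2.3}
$$

### 2.2 Mode filters

Write the Fourier and Bloch representations as
$$
f(x)=\int_{\mathbb R} e^{i\xi x}\hat f(\xi)\,d\xi=\int_{-\pi/\Xi}^{\pi/\Xi}e^{i\xi x}\check f(\xi,x)\,d\xi,
$$
where $\check f(\xi,\cdot)$ is periodic. Let $\mathcal B$ be the space of real $L^2$ functions with Fourier support in $I$. On functions with Fourier support in $2I$, the $L^2$ norm controls every $H^n$ and $W^{n,\infty}$ norm.

For symbols $\varphi,\ell$ and $a\in\mathcal B$, define
$$
S_\varphi a=\int_Ie^{i\xi x}\varphi(\xi,x)\hat a(\xi)\,d\xi,\qquad \widehat{T_\ell f}(\xi)=\mathbf 1_I(\xi)\langle\ell(\xi),\check f(\xi)\rangle .
$$
These operators preserve real functions, and $T_\ell\partial_x=T_{(i\xi-\partial_x)\ell}$. Fourier multipliers are a special case of $S_\varphi$. Parseval's identity gives, for every $n\ge0$,
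$$
\|S_\varphi a\|_{H^n}\lesssim\|a\|,\qquad\|S_\varphi a-\varphi(0)a\|_{H^n}\lesssim\|a_x\|,\qquad\|T_\ell f\|_{H^n}\lesssim\|f\|_{H^{-1}}. \tag{2.4}
$$

If $\beta$ is smooth and periodic and $\hat a$ is supported in $2I$, then the Bloch transform of $\beta a$ is $\beta\hat a$. Since $|\mathbf 1_I\langle\ell(\xi),\beta\rangle-\langle\ell(0),\beta\rangle|\le C_\beta|\xi|$, we get
$$
\|T_\ell(\beta a)-\langle\ell(0),\beta\rangle a\|\le C_\beta\|a_x\|. \tag{2.5}
$$

Abbreviate $T_j=T_{\ell_j}$ and $S_j=S_{\varphi_j}$. Then $\Pi=S_1T_1+S_2T_2$ is the projector with Bloch symbol $\mathbf 1_I\Pi_\xi$. It commutes with $L$.

**Lemma 3.** *For $f\in\ker\Pi$ we have $\|e^{tL}f\|\le Ce^{-\theta t}\|f\|$.*

*Proof.* By the Gearhart–Prüss theorem [P], a $C_0$ semigroup on a Hilbert space decays exponentially if the resolvent of its generator exists and is uniformly bounded on $\operatorname{Re}\lambda\ge0$. So we must bound $(\lambda-L_\xi)^{-1}(1-\mathbf 1_I\Pi_\xi)$ on this half-plane, uniformly in $\xi$.

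For bounded $\lambda$ this follows from (D1)–(D3) and compactness, applied separately on $I$ and on $\xi_0\le|\xi|\le\pi/\Xi$. For large $|\lambda|$ an a priori bound suffices, because $L_\xi$ has compact resolvent.

Let $(\lambda-L)(\tau,u)=f$, where all functions are $e^{i\xi x}$ times periodic functions. Norms and Hermitian products are taken over one period. Put $\rho=\|\tau\|+\|f\|$ and $\sigma=\bar gu_x+\alpha\tau$.

Test the second equation with $u$. Since $\operatorname{Re}\lambda\ge0$,
$$
|\lambda|\|u\|^2+\|u_x\|^2\lesssim\big|\lambda\|u\|^2+(\bar gu_x,u_x)\big|\lesssim(\|u\|+\rho)\|u\|_{H^1}.
$$
For large $|\lambda|$ this gives $|\lambda|^{1/2}\|u\|+\|u_x\|\lesssim\rho$. The second equation then gives $\|\sigma\|_{H^1}\lesssim|\lambda|^{1/2}\rho$.

The first equation is $\lambda\tau=c\tau_x+u_x+f_1$. Testing it with $\bar g\sigma$ and integrating by parts yields $|(\tau,\bar g\sigma)|\lesssim|\lambda|^{-1/2}\rho^2$. Testing it with $\bar g^2\tau$ yields
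$$
\operatorname{Re}\lambda\,\|\bar g\tau\|^2+\int\bar g\,(c\bar g_x+\alpha)|\tau|^2=\operatorname{Re}(\sigma+\bar gf_1,\bar g\tau).
$$
By (2.1), $\|\tau\|^2\lesssim|\lambda|^{-1/2}\rho^2+\|f\|\|\tau\|$. Hence $\|(\tau,u)\|\lesssim\|f\|$ for large $|\lambda|$. ∎

## 3. The modulated equations

Given $U$ and a phase $\psi$, put
$$
k=\psi_x,\quad\omega=\psi_t,\quad J=1-k,\quad V=U\circ(\mathrm{Id}-\psi)-\bar U,\quad v=JV .
$$
A *modulated solution* on $[0,T]$ is an $H^s$ solution $U$ together with a phase $\psi=\psi_*(x)+\chi(x,t)$ such that:

- $\psi_*'\in\mathcal B$, $\chi\in H^1(0,T;\mathcal B)$ and $\|k\|_\infty\le\frac12$;
- $v\in C([0,T];H^s)\cap L^2(0,T;Y)$ and $v_t\in L^2(0,T;H^{s-1})$;
- the phase condition $T_1v=0$ holds.

Modulated solutions are constructed in Section 6. Until then we derive a priori estimates for them.

Write (1.1) as $U_t=\partial_x\Phi(U,U_x)+(0,h(U))$. The chain rule gives
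$$
v_t+\omega\bar U'=\partial_x\Big[\Phi\big(\bar U+V,\ J^{-1}(\bar U+V)_x\big)-\omega V\Big]+\big(0,Jh(\bar U+V)\big).
$$
Substitute $V=v/J$ and separate the linear terms:
$$
v_t+\omega\bar U'=Lv+\mathcal Kk+\mathcal N,\qquad \mathcal N=(\partial_xQ_1,\ \partial_xQ_2+Q_0). \tag{3.1}
$$
Here $\mathcal Kk=(0,(\bar g\bar u'k)_x-\bar hk)$. The profile equations give $L(a\bar U')=\mathcal Ka_x$ for every smooth scalar function $a$. So the Bloch transform of $\mathcal Kk$ is $\hat k\,L_\xi\bar U'/(i\xi)$.

Put $y=(v,k,k_x,\omega)$ and $\mathbf y=(y,\partial_xv_2)$. The vector $Q=(Q_0,Q_1,Q_2)$ is a smooth function of $(x,\mathbf y)$. It vanishes to second order at $\mathbf y=0$ and is affine in $\partial_xv_2$. Therefore
$$
Q=\mathcal Q(x,y)\,\mathbf y,\qquad\mathcal Q(x,0)=0, \tag{3.2}
$$
with $\mathcal Q$ a smooth matrix function, periodic in $x$. We also record that
$$
Q=Q|_{\omega=0}-\omega\,(0,V_1,V_2),\qquad Q_1=bv_1+\frac kJv_2,\qquad b:=\frac{ck-\omega}{J}. \tag{3.3}
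$$

Define $m$, $w=(w_1,w_2)\in\mathcal B^2$ and $r$ by
$$
m=T_2v,\qquad(k,m)=P(D)w,\qquad v=S_3k+S_2m+r. \tag{3.4}
$$
Since $\Pi v=S_2m$ and $\Pi S_3=0$, we have $\Pi r=0$.

Apply $T_1$ and $T_2$ to (3.1), and use (2.2) and $T_1v=0$. This gives
$$
\omega=\mathcal A_{11}(D)k+\mathcal A_{12}(D)m+T_1\mathcal N, \tag{3.5}
$$
$$
m_t=\partial_x\big(\mathcal A_{21}(D)k+\mathcal A_{22}(D)m\big)+T_2\mathcal N .
$$
Because $\ell_2=e+i\xi\ell_3$, we have $T_2\mathcal N=\partial_x\big(T_e(Q_1,Q_2)+T_3\mathcal N\big)$. Together with $k_t=\omega_x$, this yields
$$
\partial_tw_j=\lambda_j(D)w_j+\partial_xR_j,\qquad R_j=T_{\rho_j}Q, \tag{3.6}
$$
for some $\mathbb C^3$-valued symbols $\rho_j$.

Finally apply $1-\Pi$ to (3.1). Since $(1-\Pi_\xi)\bar U'=-i\xi\varphi_3$, we have
$$
(1-\Pi)(\omega\bar U')=-S_3k_t,\qquad (1-\Pi)\mathcal Kk=-LS_3k .
$$
As $(1-\Pi)v=S_3k+r$, we obtain
$$
r_t=Lr+(1-\Pi)\mathcal N. \tag{3.7}
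$$

## 4. The nonlinear terms and the damped part

We use two measures of size:
$$
N=\|w\|+\|r\|_{H^s},\qquad A=\|w\|_\infty+\|w_x\|+\|r\|_{H^s}.
$$
Clearly $A\lesssim N$. By (3.4), $N\simeq\|v\|_{H^s}+\|k\|$. In Sections 4 and 5 we consider a modulated solution with $N\le\varepsilon_1$ on $[0,T]$, where $\varepsilon_1$ is a small constant independent of $T$.

**Lemma 4.**

*(i) For every $n$, $\|(k,\omega,v-r)\|_{H^n}\lesssim N$ and $\|(k,\omega,v-r)\|_{W^{n,\infty}}\lesssim A$. In particular $\|b\|_{W^{n,\infty}}\lesssim A$.*

*(ii) $(1-\Pi)\mathcal N=(b\,\partial_xr_1,0)+f$, where $\|f\|_{H^s\times H^{s-1}}\lesssim A(N+\|r\|_Y)$.*

*(iii) There are real quadratic forms $\Gamma_1,\Gamma_2$ on $\mathbb R^2$, independent of the solution, such that $\|R_j-\Gamma_j(w)\|\lesssim A^2$.*

*Proof.* (i) The bounds on $k$ and $v-r$ follow from (2.4) and (3.4). By (3.2) and (3.3), $\|Q\|\lesssim A(N+\|\omega\|)$. By (3.5), $\|\omega\|\lesssim N+\|Q\|$. For small $\varepsilon_1$ these imply $\|\omega\|\lesssim N$ and $\|Q\|\lesssim AN$. Thus $\|T_1\mathcal N\|_{H^n}\lesssim AN$, and (3.5) gives the bounds on $\omega$. The same absorption shows that (3.5) determines $\omega$ continuously from $(v,k)\in H^1\times\mathcal B$, so $\omega$ is continuous in time.

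(ii) The space $\mathcal X=H^s+W^{s,\infty}$ is an algebra of multipliers of $H^s$, and (i) gives $\|y\|_{\mathcal X}\lesssim A$. The standard composition estimate gives $\|\mathcal Q(\cdot,y)\|_{\mathcal X}\lesssim A$. Hence
$$
\|Q\|_{H^s}\lesssim A\|\mathbf y\|_{H^s}\lesssim A(N+\|r\|_Y).
$$
This controls the second component of $\mathcal N$ in $H^{s-1}$, and it controls $\Pi\mathcal N$ in $H^s$. By (3.3),
$$
\partial_xQ_1-b\,\partial_xr_1=b_xr_1+\partial_x\big(b(v_1-r_1)+kv_2/J\big).
$$
By (i), the $H^s$ norm of this expression is $\lesssim A(N+\|r\|_Y)$.

(iii) By (2.4), (3.4) and (3.5), there is a smooth real periodic matrix $\mathbf Y(x)$ such that
$$
\|\mathbf y-\mathbf Yw\|\lesssim\|w_x\|+\|r\|_{H^1}+AN\lesssim A .
$$
Let $\mathbf Y_0w$ be the part of $\mathbf Yw$ that corresponds to $y$. By (3.2),
$$
Q=\mathcal Q_2(x)[y,\mathbf y]+O(|y|^2|\mathbf y|),
$$
with $\mathcal Q_2$ bilinear. The error term has $L^2$ norm $\lesssim A^2N$. Moreover
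$$
\mathcal Q_2[y,\mathbf y]-\mathcal Q_2[\mathbf Y_0w,\mathbf Yw]=\mathcal Q_2[y,\mathbf y-\mathbf Yw]+\mathcal Q_2[y-\mathbf Y_0w,\mathbf Yw].
$$
In each term on the right, one factor is $O(A)$ in $L^\infty$ and the other is $O(A)$ in $L^2$. Thus
$$
Q=\sum_{i,l}\beta_{il}(x)w_iw_l+O_{L^2}(A^2),
$$
with $\beta_{il}$ smooth, real and periodic. Now apply (2.5), noting that $\|(w_iw_l)_x\|\lesssim A^2$. ∎

**Lemma 5.** *There is a quadratic form $\mathcal E$ on $H^s\cap\ker\Pi$, with $\mathcal E(r)\simeq\|r\|_{H^s}^2$, such that*
$$
\frac{d}{dt}\mathcal E(r)+\theta\,\mathcal E(r)\le CN^2A^2. \tag{4.1}
$$

*Proof.* Put $\sigma=\partial_x^sr_1$, $\upsilon=\partial_x^{s-1}r_2$ and $\mathcal D=\partial_t-(c+b)\partial_x$. Let
$$
\mathcal R=\|r_1\|_{H^{s-1}}+\|r_2\|_{H^s}+A(N+\|r\|_Y).
$$
Differentiating (3.7) and using Lemma 4, we find
$$
\mathcal D\sigma=\upsilon_{xx}+O_{L^2}(\mathcal R),\qquad \upsilon_t=\bar g\upsilon_{xx}+\alpha\sigma+O_{L^2}(\mathcal R).
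$$
Let $\zeta=\bar g\sigma-\upsilon$. The terms containing $\upsilon_{xx}$ cancel in $\mathcal D\zeta$, and (2.1) gives
$$
\mathcal D\zeta=-(c\bar g_x+\alpha)\sigma+O_{L^2}(\mathcal R)=\frac{p'(\bar\tau)}{\bar g}\,\zeta+O_{L^2}(\mathcal R).
$$
Recall that $p'<0$ and that $\|b_x\|_\infty$ is small. Energy estimates give
$$
\frac d{dt}\|\zeta\|^2+\theta\|\zeta\|^2\lesssim\mathcal R^2,\qquad
\frac d{dt}\|\upsilon_x\|^2+\theta\|\upsilon_{xx}\|^2\lesssim\|\zeta\|^2+\mathcal R^2,\qquad
\frac d{dt}\|r\|^2\lesssim\mathcal R^2 .
$$
The first is justified by Friedrichs mollification, since $b$ is Lipschitz in $x$.

For a large constant $C_1$, let $\mathcal E_1=\|r\|^2+\|\upsilon_x\|^2+C_1\|\zeta\|^2$. Then $\mathcal E_1\simeq\|r\|_{H^s}^2$ and $\frac d{dt}\mathcal E_1+\theta\|r\|_Y^2\lesssim\mathcal R^2$. Interpolating the first two terms of $\mathcal R$ between $L^2$ and $Y$ gives
$$
\frac d{dt}\mathcal E_1+\theta\|r\|_Y^2\le C\|r\|^2+CA^2(N+\|r\|_Y)^2 .
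$$

By Lemma 3, $\mathcal L(r)=\int_0^\infty\|e^{t'L}r\|^2dt'$ is a bounded quadratic form on $\ker\Pi\subset L^2$. Its derivative in the direction $Lr$ is $-\|r\|^2$. So (3.7) and Lemma 4(ii) give
$$
\frac d{dt}\mathcal L(r)\le-\tfrac12\|r\|^2+CA^2(N+\|r\|_Y)^2 .
$$
Take $\mathcal E=\mathcal E_1+C_2\mathcal L$ with $C_2$ large. Then take $\varepsilon_1$ small enough to absorb $CA^2\|r\|_Y^2$. ∎

## 5. Approximate entropies

Rewrite (3.6) as
$$
\partial_tw_j-c_j\partial_xw_j=\partial_xH_j,\qquad H_j=d_j\partial_xw_j+\Gamma_j(w)+G_j. \tag{5.1}
$$
Here $G_j=G_j^{\rm lin}+G_j^{\rm nl}$, with
$$
\widehat{G_j^{\rm lin}}=\frac{\lambda_j-ic_j\xi+d_j\xi^2}{i\xi}\,\hat w_j,\qquad G_j^{\rm nl}=R_j-\Gamma_j(w).
$$
Both terms have Fourier support in $2I$. By the expansion of $\lambda_j$, (2.3) and Lemma 4(iii),
$$
\|G_j^{\rm lin}\|\le\tfrac12d_j\|\partial_xw_j\|,\qquad\|G_j^{\rm lin}\|\lesssim\|w_{xx}\|,\qquad\|G_j^{\rm nl}\|\lesssim A^2. \tag{5.2}
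$$
Put $B=\|w_x\|_\infty+\|w_{xx}\|+A^2$. Then
$$
\|G\|_\infty+\|H\|_\infty\lesssim B\lesssim\|w_x\|+A^2,\qquad\|H\|\lesssim A. \tag{5.3}
$$

Call $\eta\in C^1(\mathbb R)$ *admissible* if $\eta(0)=\eta'(0)=0$ and $\eta$ is piecewise $C^2$ with $\eta''$ bounded.

**Lemma 6.** *For $j=1,2$ there are functions*
$$
z_j=w_j+(\text{a fixed quadratic form in }w),\qquad\mu_j=1+(\text{a fixed linear form in }w),
$$
*and functions $\tilde G_j,\Sigma_j$ satisfying*
$$
\|\tilde G_j-G_j^{\rm lin}\|\lesssim A^2,\qquad\|\Sigma_j\|\lesssim B\|w_x\|, \tag{5.4}
$$
*such that, for every admissible $\eta$,*
$$
\frac d{dt}\int\mu_j\,\eta(z_j)=-\int\mu_j\,\eta''(z_j)\,\partial_xz_j\,\big(d_j\partial_xz_j+\tilde G_j\big)+\int\eta'(z_j)\,\Sigma_j. \tag{5.5}
$$

*Proof.* By symmetry we may take $j=1$. Write $\Gamma_1=\gamma_0w_1^2+\gamma_1w_1w_2+\gamma_2w_2^2$. Let $\Delta=c_2-c_1$, which is nonzero by (H). With $\mathcal D=\partial_t-c_1\partial_x$, system (5.1) reads
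$$
\mathcal Dw_1=\partial_xH_1,\qquad\mathcal Dw_2=\Delta\,\partial_xw_2+\partial_xH_2 .
$$
Define
$$
\Omega(w)=-\frac{\gamma_1w_1w_2+\gamma_2w_2^2}{\Delta},\qquad z=w_1+\Omega(w),\qquad\mu=1+\frac{\gamma_1}{\Delta}w_2,
$$
$$
\tilde G=G_1+\nabla\Omega(w)\cdot(H-d_1w_x).
$$
By (5.2) and (5.3), $\tilde G$ satisfies (5.4), and $\|\tilde G\|_\infty\lesssim B$.

We compute
$$
\mathcal D\,\Omega(w)=-(\gamma_1w_1+2\gamma_2w_2)\,\partial_xw_2+\nabla\Omega(w)\cdot\partial_xH .
$$
The first term cancels the part of $\partial_x\Gamma_1(w)$ that contains $\partial_xw_2$. Hence
$$
\mathcal Dz=\partial_x(d_1z_x+\tilde G)+(2\gamma_0w_1+\gamma_1w_2)\,\partial_xw_1-\partial_x\big(\nabla\Omega(w)\big)\cdot H .
$$
Multiply by $\mu$. The terms $\mu_x(d_1z_x+\tilde G)$ and $\mu\,\partial_x(\nabla\Omega(w))\cdot H$ are pointwise $O(B|w_x|)$. So is every term of size $|w|^2|w_x|$. Therefore
$$
\mu\,\mathcal Dz=\partial_x\big[\mu(d_1z_x+\tilde G)\big]+(2\gamma_0z+\gamma_1w_2)z_x+O(B|w_x|).
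$$
On the other hand, $\mathcal D\mu=\gamma_1\partial_x(w_2+H_2/\Delta)$, so
$$
\int\eta(z)\,\mathcal D\mu=-\int\eta'(z)\Big(\gamma_1w_2z_x+\frac{\gamma_1}{\Delta}H_2z_x\Big).
$$
Insert the last two formulas into
$$
\frac d{dt}\int\mu\,\eta(z)=\int\eta'(z)\,\mu\,\mathcal Dz+\int\eta(z)\,\mathcal D\mu .
$$
The two terms containing $\gamma_1w_2z_x$ cancel. Also $\int z\,\eta'(z)z_x=0$, and $H_2z_x=O(B|w_x|)$. This proves (5.5), with $\Sigma$ independent of $\eta$ and $|\Sigma|\lesssim B|w_x|$. ∎

For small $\varepsilon_1$ we have $\frac12\le\mu_j\le2$ and $|(z_1,z_2)|\simeq|w|$ pointwise.

**Proposition 7.** *If $\varepsilon_1$ is small enough, then, with $C$ independent of $T$,*
$$
\sup_{[0,T]}N^2+\int_0^T\big(\|w_x\|^2+A^4\big)\,dt\le CN(0)^2. \tag{5.6}
$$

*Proof.* Let $\mathcal H=\frac12\sum_j\int\mu_jz_j^2$, so that $\mathcal H\simeq\|w\|^2$. Take $\eta(z)=z^2/2$ in (5.5). We have $\mu_j=1+O(N)$ and $\partial_xz_j=\partial_xw_j+O(N|w_x|)$. By (5.2)–(5.4),
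$$
\frac{d\mathcal H}{dt}\le-\sum_j\frac{d_j}2\|\partial_xw_j\|^2+CN\|w_x\|^2+CA^2\|w_x\|\le-\theta\|w_x\|^2+CA^4 .
$$
Multiplying (4.1) by $\mathcal E$ and using Young's inequality gives
$$
\frac d{dt}\mathcal E^2+\theta\mathcal E^2\le CN^4A^4 .
$$
The inequality $\|w\|_\infty^2\le\|w\|\|w_x\|$ gives
$$
A^4\lesssim N^2\|w_x\|^2+\mathcal E^2 .
$$
Choose $C_3$ large and then $\varepsilon_1$ small. The last three estimates combine to give
$$
\frac d{dt}\big(\mathcal H+C_3\mathcal E^2\big)+\theta\big(\|w_x\|^2+\mathcal E^2\big)\le0 .
$$
This proves the integral bound in (5.6), and it shows that $\|w\|^2+\mathcal E^2\lesssim N(0)^2$. The right side of (4.1) is therefore $\lesssim\|w\|^4+\mathcal E^2\lesssim N(0)^2$. Gronwall's inequality gives $\mathcal E\lesssim N(0)^2$. ∎

## 6. Global existence and proof of Theorem 1(a)

**Step 1: changing the phase.** Let $\Psi_i=\mathrm{Id}-\psi_i$, with $\|\psi_i'\|_{H^s}\le\frac12$ for $i=1,2$. Composition with $\Psi_i^{\pm1}$ is uniformly bounded on $H^s$. We claim that
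$$
\|U\circ\Psi_2-\bar U\|_{H^s}\lesssim\|U\circ\Psi_1-\bar U\|_{H^s}+\|\psi_1'\|_{H^s}+\|\psi_2'\|_{H^s}+\|\psi_1-\psi_2\|. \tag{6.1}
$$
Indeed, $\Theta=\Psi_1^{-1}\circ\Psi_2$ satisfies
$$
|\Theta-\mathrm{Id}|\le2|\psi_1-\psi_2|,\qquad\Theta'-1=\frac{\psi_1'\circ\Theta-\psi_2'}{1-\psi_1'\circ\Theta}.
$$
Write $U\circ\Psi_2-\bar U=(U\circ\Psi_1-\bar U)\circ\Theta+(\bar U\circ\Theta-\bar U)$. By the chain rule, the last term has $H^s$ norm $\lesssim\|\Theta-\mathrm{Id}\|+\|\Theta'-1\|_{H^s}$. This proves (6.1).

Define $\psi^\sharp$ by $\widehat{\psi^\sharp}=\mathbf 1_{\mathbb R\setminus I}\,\widehat{\psi_0'}/(i\xi)$, and let $\psi_*=\psi_0-\psi^\sharp$. Then $\psi_*'\in\mathcal B$ and $\|\psi_*'\|+\|\psi^\sharp\|\lesssim E_0$.

Put $U_*=\bar U\circ(\mathrm{Id}-\psi_*)^{-1}$. All derivatives of $U_*$ are bounded, and $U_0-U_*\in H^s$ by (6.1). The computation leading to (3.1), with $v=0$ and $\omega=0$, shows that $U_*$ solves (1.1) up to a residual lying in every $H^n$.

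**Step 2: local existence.** This step is classical, and we recall the argument. Undo the moving frame, so that $U_*$ travels with speed $c$. The difference $(\sigma,\upsilon)=U-U_*$ must solve
$$
\sigma_t=\upsilon_x+f_1,\qquad\upsilon_t-\big(g(\tau_*+\sigma)\upsilon_x\big)_x=\partial_x\big[n_1(x,t,\sigma)\big]+n_0(x,t,\sigma,\upsilon)+f_2 .
$$
Here the $f_i$ are bounded in every $H^n$, and the $n_i$ are smooth and vanish at $(\sigma,\upsilon)=0$. By these equations, $H^s$ solutions correspond to solutions with $\inf\tau>0$ and
$$
\upsilon\in Z_T:=C([0,T];H^s)\cap L^2(0,T;H^{s+1}).
$$

Let $T\le1$. If $a$ is bounded in $\mathcal X$ and bounded below by a positive constant, then the linear equation $\upsilon_t-(a\upsilon_x)_x=f$ obeys
$$
\|\upsilon\|_{Z_T}\le C_a\big(\|\upsilon(0)\|_{H^s}+\|f\|_{L^2H^{s-1}}\big).
$$
This is the usual energy estimate. The commutators are bounded by $\|a\|_{\mathcal X}(\|\upsilon\|_{H^s}+\|\upsilon\|_{W^{s,\infty}})$ and are absorbed by interpolation.

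Given $\upsilon$ in a ball of $Z_T$, define $\sigma$ by the first equation. The map $\upsilon\mapsto\sigma\in C([0,T];H^s)$ has Lipschitz constant $O(\sqrt T)$, and $\sigma-\sigma(0)=O(\sqrt T)$. Now solve the second equation with its coefficient and right side frozen. For a large ball and small $T$, this defines a contraction.

We obtain a unique local $H^s$ solution. It continues as long as $\|U-U_*\|_{H^s}$ and $\|1/\tau\|_\infty$ stay bounded.

**Step 3: the phase.** For $\chi\in\mathcal B$ and $U\in U_*+L^2$, let $\mathcal G(\chi,U)=T_1v$, where $v$ is formed with the phase $\psi=\psi_*+\chi$ and $\|\psi'\|_\infty<\frac12$. Differentiation gives $\partial_\chi v\,\dot\chi=-\dot\chi\bar U'-(\dot\chi V)_x$. By (2.2),
$$
\partial_\chi\mathcal G\,\dot\chi=-\dot\chi-T_1\partial_x(\dot\chi V),\qquad\|T_1\partial_x(\dot\chi V)\|\lesssim\|V\|\,\|\dot\chi\|. \tag{6.2}
$$
This holds first for smooth $U$, and then for all $U$ by density.

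The derivative (6.2) is continuous in $(\chi,U)$, because $V$ depends continuously on $(\chi,U)$ in $L^2$. The map $\mathcal G$ is affine in $U$, and by (6.2) its linear part is Lipschitz in $\chi$ in operator norm. So $\mathcal G$ is $C^1$, and $\partial_\chi\mathcal G$ is invertible whenever $\|V\|$ is small.

For $U=U_0$ and small $\chi$, (6.1) gives $\|V\|_{H^s}\lesssim E_0+\|\chi\|$. Hence $\|\mathcal G(0,U_0)\|\lesssim E_0$, and $\chi\mapsto\chi+\mathcal G(\chi,U_0)$ is a $\frac12$-contraction of a small fixed ball. Its fixed point $\chi_0$ satisfies $\mathcal G(\chi_0,U_0)=0$ and $\|\chi_0\|\lesssim E_0$. Thus $N(0)\lesssim E_0$.

Since $U-U_*\in H^1(0,T;L^2)$, the implicit function theorem continues $\chi_0$ uniquely to a solution $\chi\in H^1(0,T;\mathcal B)$ of $\mathcal G(\chi,U)=0$, for small $T$. By the chain rule, $v$ has the regularity required of a modulated solution.

**Step 4: continuation.** Let $T^*$ be the supremum of the times up to which this modulated solution exists with $N\le\varepsilon_1$. If $\varepsilon$ is small, Proposition 7 gives $N\le CE_0\le\varepsilon_1/2$ on $[0,T^*)$.

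Suppose that $T^*<\infty$. By Lemma 4(i), $\chi_t=\omega$ is bounded in $\mathcal B$, so $\chi$ has a limit at $T^*$. By (6.1), $U-U_*$ stays bounded in $H^s$. Also $\tau\ge\frac12\min\bar\tau$. Steps 2 and 3 then extend $U$ and $\chi$ beyond $T^*$ with $N\le\varepsilon_1$, a contradiction.

So $T^*=\infty$, and (5.6) holds on $[0,\infty)$ with $N(0)\lesssim E_0$. Lemma 4(i) gives
$$
\|(V,\psi_x,\psi_t)\|_{H^s}\lesssim N,\qquad\|(V,\psi_x,\psi_t)\|_\infty\lesssim A. \tag{6.3}
$$
This proves (a). ∎

## 7. Decay

### 7.1 A level-set estimate

**Lemma 8.** *Fix $j$, and let $t,K>0$. Suppose that*
$$
\sup_{[t/2,t]}\|z_j\|\le K,\qquad\sup_{[t/2,t]}\|\tilde G_j\|\le Kt^{-1/2},\qquad\|\Sigma_j\|_{L^2(\mathbb R\times[t/2,t])}\le Kt^{-1/2}.
$$
*Then $\|z_j(t)\|_\infty\le CKt^{-1/4}$, where $C$ depends only on $d_j$.*

*Proof.* Drop the index $j$. Rescale time by $t$ and space by $\sqrt t$. Multiply $z$, $\tilde G$ and $\Sigma$ by $t^{1/4}/K$, $t^{3/4}/K$ and $t^{5/4}/K$ respectively. This preserves the family of identities (5.5) and reduces the lemma to the case $t=K=1$.

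For $\Lambda\ge1$ and $n\ge0$, put
$$
\kappa_n=\Lambda(1-2^{-n}),\qquad t_n=1-2^{-n-1},\qquad\zeta_n=(z-\kappa_n)_+,
$$
$$
X_n=\sup_{[t_n,1]}\|\zeta_n\|^2+\int_{t_n}^1\|\partial_x\zeta_n\|^2 .
$$
Identity (5.5) with $\eta(z)=z^2/2$ gives $X_n\le C_0$ for all $n$, with $C_0$ depending only on $d_j$.

Let $\mathcal T_n$ be the set of times in $[t_n,1]$ at which $\zeta_{n+1}\not\equiv0$. At such times
$$
(\Lambda2^{-n-1})^4\le\|\zeta_n\|_\infty^4\le\|\zeta_n\|^2\|\partial_x\zeta_n\|^2 .
$$
Hence $|\mathcal T_n|\le16^{n+1}\Lambda^{-4}X_n^2$.

Now take $\eta(z)=(z-\kappa_{n+1})_+^2$ in (5.5). On $[t_n,1]$, Young's inequality gives
$$
\frac d{dt}\int\mu\,\zeta_{n+1}^2+\theta\|\partial_x\zeta_{n+1}\|^2\lesssim\mathbf 1_{\mathcal T_n}\big(1+X_n^{1/2}\|\Sigma\|\big).
$$
Integrate from a starting time in $[t_n,t_{n+1}]$, and average over that starting time. Since $\|\zeta_{n+1}\|^2\le\mathbf 1_{\mathcal T_n}$ on $[t_n,1]$, we obtain
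$$
X_{n+1}\lesssim2^n|\mathcal T_n|+X_n^{1/2}|\mathcal T_n|^{1/2}\lesssim32^n\Lambda^{-2}X_n^{3/2}.
$$
If $\Lambda$ is a large enough constant, induction gives $X_n\le C_0\,32^{-2n}$. Thus $z\le\Lambda$ at time $1$. The same argument applies to $-z$. ∎

### 7.2 Proof of Theorem 1(b)

We may assume $E_0>0$. Define the continuous function
$$
\mathcal M(T)=\sup_{0\le t\le T}\Big[(1+t)^{1/4}A+(1+t)^{1/2}\big(\|w_{xx}\|+\|w_x\|_\infty\big)\Big].
$$
Suppose that $\mathcal M=\mathcal M(T)\le1$, and put $K=E_0+\mathcal M^2$. We claim that $\mathcal M\lesssim K$.

For $t\le4$, every term in $\mathcal M$ is $\lesssim N\lesssim E_0$. So let $4\le t\le T$, and note that $t-\sqrt t\ge t/2$.

*Derivatives in $L^2$.* Apply Duhamel's formula to (3.6) on $[t-\sqrt t,t]$, with $R_j=\mathbf 1_I(D)(\Gamma_j(w)+G_j^{\rm nl})$. On $I$ we have $|e^{\sigma\lambda_j}|\le e^{-d_j\xi^2\sigma/2}$ for $\sigma\ge0$. Therefore
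$$
\|w_{xx}(t)\|\lesssim t^{-1/2}E_0+\int_0^{\sqrt t}\Big(\sigma^{-1/2}\|\partial_x^2\Gamma(w)(t-\sigma)\|+(1+\sigma)^{-3/2}\|G^{\rm nl}(t-\sigma)\|\Big)d\sigma .
$$
On this time interval, $\|G^{\rm nl}\|\lesssim\mathcal M^2t^{-1/2}$ and
$$
\|\partial_x^2\Gamma(w)\|\lesssim\|w\|_\infty\|w_{xx}\|+\|w_x\|_\infty\|w_x\|\lesssim\mathcal M^2t^{-3/4}.
$$
Hence $\|w_{xx}(t)\|\lesssim Kt^{-1/2}$. Using $\|w_x\|^2\le\|w\|\|w_{xx}\|$, (5.2) and (5.4), we get on all of $[0,T]$
$$
\|w_x\|\lesssim K(1+t)^{-1/4},\qquad\|w_{xx}\|+\|G\|+\|\tilde G\|\lesssim K(1+t)^{-1/2}. \tag{7.1}
$$

*The amplitude.* On $[t/2,t]$ we have $B\lesssim t^{-1/2}$. By (5.4) and (5.6),
$$
\|\Sigma_j\|_{L^2(\mathbb R\times[t/2,t])}\lesssim E_0t^{-1/2}.
$$
Together with (7.1), this allows us to apply Lemma 8 with a constant multiple of $K$. We get $\|w(t)\|_\infty\lesssim K(1+t)^{-1/4}$ on $[0,T]$.

*The derivative in $L^\infty$.* Apply Duhamel's formula to (5.1) on $[t-\sqrt t,t]$, now with the heat semigroup $e^{\sigma(c_j\partial_x+d_j\partial_x^2)}$. Its first spatial derivative has norm $O(\sigma^{-1/2})$ on $L^\infty$. For the term $G$ we use its Fourier support and the bound $\|\xi^2e^{-d_j\xi^2\sigma}\|_{L^2(2I)}\lesssim(1+\sigma)^{-5/4}$. This gives
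$$
\|w_x(t)\|_\infty\lesssim t^{-1/4}\|w(t-\sqrt t)\|_\infty+\int_0^{\sqrt t}\Big(\sigma^{-1/2}\|\partial_x\Gamma(w)(t-\sigma)\|_\infty+(1+\sigma)^{-5/4}\|G(t-\sigma)\|\Big)d\sigma .
$$
Since $\|\partial_x\Gamma(w)\|_\infty\lesssim\mathcal M^2t^{-3/4}$, the right side is $\lesssim Kt^{-1/2}$.

*The damped part.* The right side of (4.1) is $\lesssim E_0^2(1+t)^{-1/2}$ on $[0,T]$. Hence $\|r(t)\|_{H^s}\lesssim E_0(1+t)^{-1/4}$.

We have shown that $\mathcal M\le C(E_0+\mathcal M^2)$ as long as $\mathcal M\le1$. Since $\mathcal M(0)\lesssim E_0$, continuity gives $\mathcal M(T)\lesssim E_0$ for all $T$, provided $\varepsilon$ is small. In particular
$$
A(t)\lesssim E_0(1+t)^{-1/4}. \tag{7.2}
$$
By (6.3), this gives (b) for $q=\infty$. The other cases follow by interpolation with (a). ∎

### 7.3 Proof of Theorem 1(c)

For $\kappa>0$, let $\eta_\kappa$ be the admissible function with $\eta_\kappa''=\mathbf 1_{[-\kappa,\kappa]}$. Then
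$$
0\le\eta_\kappa(z)\le\min(z^2/2,\ \kappa|z|),\qquad|\eta_\kappa'(z)|\le|z|,
$$
and $\eta_\kappa(z)=z^2/2$ for $|z|\le\kappa$. By (5.5), Young's inequality and (5.2)–(5.4),
$$
\frac d{dt}\int\mu_j\,\eta_\kappa(z_j)\lesssim\|\tilde G_j\|^2+\|z_j\|\|\Sigma_j\|\lesssim\|w_x\|^2+A^4,
$$
uniformly in $\kappa$.

By (7.2), $\|z_j(t)\|_\infty\le\kappa$ for all large $t$. So for every $t_1\ge0$ and every $\kappa>0$,
$$
\limsup_{t\to\infty}\|z_j(t)\|^2\lesssim\int\eta_\kappa\big(z_j(t_1)\big)\,dx+\int_{t_1}^\infty\big(\|w_x\|^2+A^4\big)\,dt .
$$
Let $\kappa\to0$. The first term tends to $0$ by dominated convergence. Then let $t_1\to\infty$. The second term tends to $0$ by (5.6).

Thus $\|w(t)\|\to0$. With (7.2) this gives $N(t)\to0$, and (6.3) gives (c).

The solution $U$ does not depend on the choice of $\psi_0$. The statements about $\delta_{H^s}$ and $\delta_{L^\infty}$ therefore follow by taking the infimum over $\psi_0$. This completes the proof of Theorem 1. ∎

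## 8. Proof of Theorem 2

We bound the modulated distances from below by a local excess of mass, which no change of phase can hide.

**Step 1: a lower bound for $\delta$.** Write $\bar\tau=\sum_n\bar\tau_ne^{i\kappa_nx}$, where $\kappa_n=2\pi n/\Xi$. For a Schwartz function $\zeta\in\mathcal B$, put
$$
\mathcal I_\zeta(U)=\int(\tau-\bar\tau_0)\,\zeta\,dx .
$$
Note that $\mathcal I_\zeta(\bar U)=0$.

Let $\|\Psi'-1\|_\infty\le\frac12$ and $\Theta=\Psi^{-1}$. Then
$$
\tau-\bar\tau_0=(\tau\circ\Psi-\bar\tau)\circ\Theta+\sum_{n\ne0}\bar\tau_ne^{i\kappa_n\Theta}.
$$
For $n\neq0$ let $\zeta_n=(\partial_x+i\kappa_n)^{-1}\zeta$. Bernstein's inequality $\|\zeta_n'\|_{L^q}\le\xi_0\|\zeta_n\|_{L^q}$ implies $|\kappa_n|\|\zeta_n\|_{L^q}\le2\|\zeta\|_{L^q}$ for $q=1,2$. Integration by parts gives
$$
\int e^{i\kappa_n\Theta}\zeta=i\kappa_n\int e^{i\kappa_n\Theta}(1-\Theta')\,\zeta_n .
$$
Apply Hölder's inequality, sum over $n$, and take the infimum over $\Psi$. Whenever $\delta_{H^s}(U,\bar U)$ is small, we obtain
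$$
|\mathcal I_\zeta(U)|\lesssim\delta_{L^\infty}(U,\bar U)\,\|\zeta\|_{L^1},\qquad|\mathcal I_\zeta(U)|\lesssim\delta_{H^s}(U,\bar U)\,\|\zeta\|. \tag{8.1}
$$

**Step 2: the data.** Choose $j$ with $P_{2j}(0)\ne0$. For $\xi\in I\setminus\{0\}$, an eigenfunction of $L_\xi$ with eigenvalue $\lambda_j$ is
$$
\varphi=\frac{P_{1j}}{i\xi}\varphi_1+P_{2j}\varphi_2=\frac{P_{1j}}{i\xi}\bar U'+\varphi_4,\qquad\varphi_4:=P_{1j}\varphi_3+P_{2j}\varphi_2 .
$$
By (2.2) and $\Pi_0\varphi_3(0)=0$, we have $\langle e,\varphi\rangle\to P_{2j}(0)$ as $\xi\to0$.

Fix a real Schwartz function $\zeta^0\ne0$ with Fourier support in $1\le|\xi|\le2$. For large $T$, let $\zeta=\zeta^0(\cdot/\sqrt T)$ and
$$
U_0=\bar U+\epsilon S_\varphi\zeta=\bar U+\epsilon\big(\chi\bar U'+S_{\varphi_4}\zeta\big),
$$
where $\chi$ is the Schwartz function with $\chi'=P_{1j}(D)\zeta$. From now on $\epsilon>0$ is small depending on $T$. Using the phase $\epsilon\chi$, we find
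$$
\delta_0\le C\epsilon\|\zeta\|+O_T(\epsilon^2)\lesssim\epsilon T^{1/4}. \tag{8.2}
$$

**Step 3: the solution at time $T$.** Apply Section 6 with $s=2$ and $\psi_0=0$. It gives $\|V\|_{H^2}+\|\psi\|=O_T(\epsilon)$ on $[0,T]$. By (6.1), $\|U-\bar U\|_{H^2}=O_T(\epsilon)$ there. Duhamel's formula for $U-\bar U$ then yields, in $L^2$,
$$
U(T)=\bar U+\epsilon S_\varphi e^{T\lambda_j(D)}\zeta+O_T(\epsilon^2).
$$
Let $\tilde\zeta=\zeta(\cdot+c_jT)$. By Parseval's identity,
$$
\mathcal I_{\tilde\zeta}(U(T))=2\pi\epsilon\int\langle e,\varphi\rangle\,e^{T(\lambda_j-ic_j\xi)}\,|\hat\zeta|^2\,d\xi+O_T(\epsilon^2).
$$
As $T\to\infty$, the integral equals
$$
\sqrt T\Big(P_{2j}(0)\int e^{-d_j\xi^2}\big|\widehat{\zeta^0}\big|^2\,d\xi+o(1)\Big).
$$
So $|\mathcal I_{\tilde\zeta}(U(T))|\gtrsim\epsilon\sqrt T$ for large $T$ and small $\epsilon$.

Since $\|\tilde\zeta\|_{L^1}\simeq T^{1/2}$ and $\|\tilde\zeta\|\simeq T^{1/4}$, (8.1) gives
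$$
\delta_{L^\infty}(U(T),\bar U)\gtrsim\epsilon,\qquad\delta_{H^s}(U(T),\bar U)\gtrsim\epsilon T^{1/4}.
$$
In particular $\delta_0>0$, by Theorem 1. Comparison with (8.2) proves Theorem 2. ∎
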